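\documentclass[aps,twocolumn,prl]{revtex4-2}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\bra}[1]{\langle{#1}|}
\newcommand{\av}[1]{\langle{#1}\rangle}
\newcommand{\Ran}{\mathop{\mathrm{Ran}}\nolimits}
\newcommand{\diag}{\mathop{\mathrm{diag}}\nolimits}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\VZ}{V_{\mathrm{Z}}}

\begin{document}
\title{KAM-Stability for Conserved Quantities in Quantum Systems with Arbitrary Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine which conserved quantities of an arbitrary self-adjoint Hamiltonian stay almost conserved forever under weak static perturbations. In finite dimension, and for Hamiltonians with compact resolvent, they are known to be the bounded functions of the Hamiltonian. We prove that in general they are its Riemann-integrable functions, that is, the bounded functions whose discontinuities carry no spectral weight. Every other conserved quantity is destabilized by a generic compact perturbation, and its extreme excursions are given by upper and lower Darboux integrals. We also determine, up to a logarithmic factor, the worst-case wandering range of every symmetry in every state at every perturbation strength. The estimate involves neither the dimension nor a spectral gap.
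\end{abstract}
\maketitle

No Hamiltonian is known exactly, so a conservation law has predictive power at long times only if it tolerates small errors in the model. In classical mechanics this is the subject of Kolmogorov-Arnold-Moser (KAM) theory~\cite{Arnold}. Burgarth, Facchi, Nakazato, Pascazio, and Yuasa found a counterpart for finite-dimensional quantum systems~\cite{KAM}. An observable $M$ commuting with the Hamiltonian $H$ is \emph{robust}, meaning that it stays close to its initial value at all times under every weak perturbation, if and only if it is a function of $H$. All other symmetries are \emph{fragile}. Writing
\begin{equation}
M_t^V=\rme^{\rmi t(H+V)}M\rme^{-\rmi t(H+V)},
\end{equation}
they obtained for robust symmetries
\begin{equation}
\sup_t\|M_t^V-M\|\le\frac{14\sqrt d}{\eta}\|M\|\|V\|,
\label{eq:old}
\end{equation}
where $H$ has $d$ distinct eigenvalues with minimal spacing $\eta$.

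Both parts of this result have since been extended. Facchi, Ligab\`o, and Viesti proved that if $H$ has compact resolvent, the robust symmetries form the bicommutant $\{H\}''$, the algebra of bounded Borel functions of $H$~\cite{FLV}. Burgarth \emph{et al.}\ replaced $14\sqrt d$ by a constant close to $15.3$, for pure point spectra with $\eta>0$ and $\|V\|\le\eta/34.8$~\cite{Wandering}. These works also treat other pure point Hamiltonians, for perturbations that are assumed to deform the eigenprojections continuously. Szab\'o \emph{et al.}\ bounded the leakage between bands, possibly continuous, that are separated by a gap~\cite{Szabo}.

All these arguments follow spectral subspaces from $H$ to $H+V$ and construct an eternal block-diagonal approximation~\cite{Eternal}. This is not available inside a band, at an ionization threshold, or in the dense point spectrum of a disordered system. The bounds also lose their content for large finite systems, where $\eta$ is tiny.

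Which symmetries are robust when nothing is assumed about the spectrum, and what replaces the gap in Eq.~\eqref{eq:old}? In this Letter we answer both questions. The bicommutant is in general too large: the robust symmetries are the \emph{Riemann-integrable} functions of $H$. The gap is replaced by the spread of $M$ within narrow energy windows, which controls the deviation from above and from below.

Throughout, $H$ is any self-adjoint operator on a separable Hilbert space, with spectrum $\sigma$ and spectral measure $E$. A symmetry is a bounded self-adjoint $M$ commuting with $E$. A state is a unit vector $\psi$, with energy distribution $\mu_\psi(I)=\|E(I)\psi\|^2$, and $\av{A}_\psi=\av{\psi,A\psi}$. We call $M$ robust (``completely robust'' in Ref.~\cite{FLV}) if
\begin{equation}
\lim_{\varepsilon\to0}\,\sup_t\|(M_t^{\varepsilon V}-M)\psi\|=0
\label{eq:robust}
\end{equation}
for every state $\psi$ and every symmetric $H$-bounded $V$. The coupling $\varepsilon$ may have either sign. Complete proofs are in the Supplemental Material.

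\emph{Fragile symmetries.---}%
We begin with a function of $H$ that is not robust. Let $H$ be multiplication by $x$ on $L^2[0,1]$, let $\psi=1$, and let $M=E(A)$, where $A$ is a dense open subset of $[0,1]$ of length $0.01$. Then $M$ commutes with every symmetry of $H$, and $\av{M}_\psi=0.01$.

Cut $[0,1]$ into cells of length $\ell$. Each cell contains a piece of $A$, and on each cell $H$ is constant up to an error $\ell$. A perturbation of norm $\ell$ can therefore bring the part of $\psi$ in each cell into exact resonance with a vector supported in $A$. A slow rotation then exchanges the two, and the expectation of $M$ rises to $1$, however small $\ell$ is.

This does not yet violate Eq.~\eqref{eq:robust}, because the shape of the perturbation changes with $\ell$. The main step of our proof shows that a \emph{single} $V$ produces the same effect along a sequence of couplings $\varepsilon\to0$, and that a generic compact $V$ does so.

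\emph{Robust symmetries.---}%
What a weak perturbation cannot change is the energy distribution seen with finite resolution. Indeed, if $F$ is continuous and vanishes at infinity, then $F(H)$ is close in norm to $F(H+\varepsilon V)$, which is exactly conserved. This suggests asking how well an approximate value of the energy determines $M$.

For a Borel set $I$ with $E(I)\ne0$, let $m^+(I)$ and $m^-(I)$ be the top and the bottom of the spectrum of $M$ on $\Ran E(I)$, and let $\omega(I)=m^+(I)-m^-(I)$. For $\lambda\in\sigma$ and $\delta>0$ put
\begin{equation}
m^\pm_\delta(\lambda)=m^\pm\bigl((\lambda-\delta,\lambda+\delta)\bigr),
\quad
\omega_\delta=m^+_\delta-m^-_\delta .
\end{equation}
As $\delta\downarrow0$ these functions converge monotonically to the \emph{envelopes} $m_0^\pm$ and to the \emph{spread} $\omega_0$.

The spread vanishes $E$-almost everywhere if and only if $M=f(H)$ for a bounded Borel function $f:\sigma\to\mathbb{R}$ that is continuous at $E$-almost every point. In view of Lebesgue's criterion, we call such an $f$ Riemann integrable. In finite dimension $\omega_0(\lambda)$ is the amount by which $M$ splits the degenerate level $\lambda$, which is the source of fragility found in Ref.~\cite{KAM}. In general $\omega_0$ also detects discontinuities in the energy.

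\emph{General result.---}%
Let $\Sch_p$ be the real Banach space of self-adjoint operators in the Schatten class of index $p$, with $\Sch_\infty$ the compact ones. Fix $1<p\le\infty$. We say that $V$ is \emph{harmless} for $M$ if $\sup_t|\av{M_t^{\varepsilon V}-M}_\psi|\to0$ as $\varepsilon\to0$ for every state $\psi$. This asks less than Eq.~\eqref{eq:robust}, since it concerns only expectation values. Our main result is the following classification.

\smallskip
\noindent(A) \emph{For every $H$ and every symmetry $M$ the following are equivalent.}
\begin{itemize}
\item[(i)] \emph{$M$ is a Riemann-integrable function of $H$.}
\item[(ii)] \emph{Whenever self-adjoint operators $H_n$ tend to $H$ in the norm resolvent sense, $\sup_t\|(\rme^{\rmi tH_n}M\rme^{-\rmi tH_n}-M)\psi\|\to0$ for every $\psi$.}
\item[(iii)] \emph{$M$ is robust.}
\item[(iv)] \emph{The harmless perturbations form a nonmeager subset of $\Sch_p$.}
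\end{itemize}

Thus a symmetry either withstands all perturbations or fails under a Baire-generic compact one. Non-Hermitian symmetries are covered by taking real and imaginary parts.

It follows that all of $\{H\}''$ is robust \emph{if and only if the eigenvectors of the isolated eigenvalues of $H$ are complete}. This contains the characterizations of Refs.~\cite{KAM,FLV} and marks the exact limit of their validity. It also follows that Eq.~\eqref{eq:robust} holds in operator norm for every bounded $V$ if and only if $M=f(H)$ with $f$ \emph{uniformly continuous} on $\sigma$.

Next, we find exactly how far a fragile symmetry can drift.

\smallskip
\noindent(B) \emph{For every symmetry $M$ and every state $\psi$,}
\begin{equation}
\lim_{\varepsilon\downarrow0}\,\sup_{\|V\|\le\varepsilon}\,\sup_t\,\av{M_t^V}_\psi=\int m_0^+\,\rmd\mu_\psi .
\label{eq:darboux}
\end{equation}
\emph{For all $V$ outside a meager subset of $\Sch_p$, which may depend on $M$, and all states $\psi$ in the continuous subspace of $H$,}
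\begin{equation}
\limsup_{\varepsilon\to0}\,\sup_t\,\av{M_t^{\varepsilon V}}_\psi=\int m_0^+\,\rmd\mu_\psi .
\label{eq:generic}
\end{equation}

Replacing $M$ by $-M$ gives the infimum in terms of $m_0^-$. The right-hand side is the limit of the upper sums $\sum_Im^+(I)\mu_\psi(I)$ over finer and finer partitions whose division points are not eigenvalues. Hence the unperturbed expectation of $f(H)$ is a Lebesgue integral, while its extreme values under infinitesimal perturbations are the upper and lower Darboux integrals, formed with essential suprema and infima.

Finally, we turn to finite perturbation strengths. Consider the worst case of the wandering range of Refs.~\cite{FLV,Wandering}, and the root-mean-square spread at resolution $\delta$:
\begin{align}
w_\psi(\varepsilon)&=\sup_{\|V\|\le\varepsilon}\,\sup_t\|(M_t^V-M)\psi\|,
\\
\Omega_\psi(\delta)&=\Bigl(\int\omega_\delta^2\,\rmd\mu_\psi\Bigr)^{1/2}.
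\end{align}

\noindent(C) \emph{For every $H$, every symmetry $M$, every state $\psi$, and every $\varepsilon>0$,}
\begin{equation}
\frac1{68}\sup_{\delta\ge\varepsilon}\frac{\varepsilon\,\Omega_\psi(\delta)}{\delta}
\le w_\psi(\varepsilon)\le
131\int_\varepsilon^\infty\frac{\varepsilon\,\Omega_\psi(\delta)}{\delta}\,\frac{\rmd\delta}{\delta}.
\label{eq:twosided}
\end{equation}

If the supremum on the left is $L>0$, the integral on the right is at most $L[1+\ln(2\|M\|/L)]$. The two sides therefore agree up to a logarithm. For $0<\alpha<1$ there is no loss in the exponent:
\begin{equation}
w_\psi(\varepsilon)=O(\varepsilon^\alpha)
\iff
\Omega_\psi(\delta)=O(\delta^\alpha).
\end{equation}
Linear scaling holds whenever $\int_0^1\Omega_\psi(\delta)\delta^{-2}\rmd\delta$ is finite.

The setting of Eq.~\eqref{eq:old} is the special case in which $\omega_\delta=0$ for $\delta\le\eta$. There the first step of our proof gives
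\begin{equation}
\sup_t\|M_t^V-M\|\le\frac{4\pi}{\eta}\|M\|\|V\|
\label{eq:gapped}
\end{equation}
for every bounded $V$, which lowers the constant of Ref.~\cite{Wandering} and removes its smallness condition.

Several ingredients are classical. The implication from (i) to (ii) is a time-uniform relative of the strong convergence of $f(H_n)$ for almost everywhere continuous $f$~\cite{Bade}. The cell construction goes back to the Weyl--von Neumann theorem and its refinements~\cite{Kato,Kuroda,CareyPincus}. We use Baire category in the spirit of Simon~\cite{Simon}, and we solve a commutator equation approximately, as in the gapless adiabatic theorem~\cite{AvronElgart}. The quantity $\Omega_\psi$ is an operator version of the averaged modulus of smoothness~\cite{Sendov}. The integral in Eq.~\eqref{eq:twosided} has the form found by Aleksandrov and Peller for the operator norm of $f(H+V)-f(H)$ with uniformly continuous $f$~\cite{AP}. Their estimate gives no decay for discontinuous $f$, where the dependence on the state is essential.

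\emph{Finite-dimensional example.---}%
Result (C) adds information even in the setting of Ref.~\cite{KAM}. For any family of systems and states with $\|M\|\le1$, it shows that $w_\psi(\varepsilon)\to0$ uniformly over the family if and only if $\Omega_\psi(\delta)\to0$ uniformly. This identifies the symmetries whose robustness survives the limit of large size.

Take $H=\diag(1/N,2/N,\dots,1)$ with $N\ge2$, and let $\psi$ be the uniform superposition of the levels. The projection onto the even levels and the projection onto the lower half of the spectrum are both functions of $H$. The gap bounds treat them alike, and become trivial when $\varepsilon$ exceeds a constant times $1/N$. For the first projection $\Omega_\psi(\delta)=1$ when $\delta>1/N$, so $w_\psi(\varepsilon)\ge1/68$ when $\varepsilon>1/N$. For the second $\Omega_\psi(\delta)^2\le2\delta$, so $w_\psi(\varepsilon)=O(\sqrt\varepsilon)$ independently of $N$.

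The square root is the true rate for a sharp energy cut in a continuum. If $M=E((-\infty,\lambda_F])$ and $\mu_\psi$ has a density bounded above and away from zero near $\lambda_F$, then $\Omega_\psi(\delta)^2$ is of order $\delta$, and both sides of Eq.~\eqref{eq:twosided} are of order $\sqrt\varepsilon$.

\emph{Localization.---}%
By (A), an eigenprojection is robust exactly when its eigenvalue is isolated. Consider the one-dimensional Anderson model with uniformly distributed site energies. Almost surely its spectrum is an interval and is pure point~\cite{KunzSouillard}. The projection onto each localized level is therefore fragile, although it is a function of $H$. This complements the known instability of dense point spectrum~\cite{dRMS}. In contrast, the Fermi projection at an interior energy $\lambda_F$ is robust precisely when $\lambda_F$ is not an eigenvalue. Likewise, the projection onto all bound states of the hydrogen atom is robust, although no gap separates them from the continuum.

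The supremum over all times matters here. On the adiabatic time scale $1/\varepsilon$, Elgart and Schenker showed that even projections onto embedded eigenvalues are preserved in the strong topology~\cite{ElgartSchenker}.

\emph{Trace-class perturbations.---}%
Can one take $p=1$ in (A)? The answer is no, because scattering theory protects the absolutely continuous subspace. This is the only additional protection.

\smallskip
\noindent(D) \emph{A symmetry obeys Eq.~\eqref{eq:robust} for all $V\in\Sch_1$ and all $\psi$ if and only if $\omega_0=0$ almost everywhere with respect to the singular part of $E$.}
\smallskip

The singular part includes both the point and the singular continuous spectrum. For instance, the sign of the momentum of a free particle on a line withstands every trace-class perturbation, but fails under a generic Hilbert--Schmidt one. A localized level of the Anderson model fails already within the trace class.

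\emph{Conclusions.---}%
A conserved quantity is KAM-stable exactly when it can be read off, with vanishing error, from energy measurements of finite but increasing resolution. For isolated levels every function of the energy has this property, and in general the Riemann-integrable ones do. The error at finite resolution fixes the wandering range up to a logarithm. The perturbations that establish fragility are in general nonlocal, and we leave open the corresponding classification for local potentials and local many-body interactions.

\onecolumngrid
\section{Supplemental Material}
Here we prove (A)--(D) and the consequences stated in the Letter. Sums over cells $I$ omit those with $E(I)=0$. We use $\mu_\psi$ and $\av{\,\cdot\,}_\psi$ also for vectors that are not normalized.

\subsection{Energy windows. Envelopes}
For an open interval $I$, the number $m^+(I)$ is the supremum of $m^+$ over its compact subintervals. Hence $m_\delta^+$ is lower semicontinuous on $\sigma$, and similarly $m_\delta^-$ is upper semicontinuous. All the functions introduced in the Letter are therefore Borel. Monotonicity of $m^\pm$ in the set gives
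\begin{equation}
m^-(I)\le m_0^-(\lambda)\le m_0^+(\lambda)\le m^+(I)
\qquad\text{for $I$ open and }\lambda\in I\cap\sigma .
\label{eq:open}
\end{equation}
In particular, $m_0^+$ is upper semicontinuous.

Partition the line into cells $I$ of length $\delta/2$. Since $M$ commutes with each $E(I)$, we have $M\le\sum_Im^+(I)E(I)\le m_\delta^+(H)$, and likewise from below. Letting $\delta\downarrow0$ yields
\begin{equation}
m_0^-(H)\le M\le m_0^+(H).
\label{eq:sandwich}
\end{equation}
The same comparison, together with Eq.~\eqref{eq:open}, shows that the upper sums mentioned after (B) converge to $\int m_0^+\rmd\mu_\psi$.

Suppose that $\omega_0=0$ $E$-almost everywhere. Then Eq.~\eqref{eq:sandwich} gives $M=f(H)$ with $f=m_0^+$, and Eq.~\eqref{eq:open} gives
\begin{equation}
|f(\lambda')-f(\lambda)|\le\omega_\delta(\lambda)
\qquad\text{for }\lambda,\lambda'\in\sigma,\quad|\lambda'-\lambda|<\delta .
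\label{eq:modulus}
\end{equation}
So $f$ is continuous wherever $\omega_0=0$. Conversely, if $M=f(H)$, then $\omega_\delta(\lambda)$ is at most the oscillation of $f$ on $\sigma\cap(\lambda-\delta,\lambda+\delta)$, so $\omega_0$ vanishes at every continuity point of $f$. Thus (i) is equivalent to $\omega_0(H)=0$.

\subsection{Robust symmetries}
Let $H_n\to H$ in the norm resolvent sense, let $t_n$ be arbitrary times, and put $U_n=\rme^{-\rmi t_nH_n}$. For continuous $F$ vanishing at infinity we have $\|F(H_n)-F(H)\|\to0$~\cite[Theorem~VIII.20]{RS1}. Since $U_n$ commutes with $F(H_n)$,
\begin{equation}
\|U_n^\dagger F(H)U_n-F(H)\|\le2\|F(H_n)-F(H)\|\to0 .
\end{equation}
For any state $\psi$, the probability measures $\mu_{U_n\psi}$ thus converge vaguely to the probability measure $\mu_\psi$, and hence weakly. Extend $m_0^+$ by the value $-\|M\|$ outside $\sigma$. It remains bounded and upper semicontinuous, so Eq.~\eqref{eq:sandwich} and the portmanteau theorem give
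\begin{equation}
\limsup_n\,\av{U_n^\dagger MU_n}_\psi
\le\limsup_n\int m_0^+\,\rmd\mu_{U_n\psi}
\le\int m_0^+\,\rmd\mu_\psi .
\label{eq:upper}
\end{equation}
As the times are arbitrary, this proves the inequality $\le$ in Eqs.~\eqref{eq:darboux} and~\eqref{eq:generic}.

Now let $\mathcal K=\ker\omega_0(H)$. This spectral subspace reduces $M$, and $M=m_0^\pm(H)$ on it. Applying Eq.~\eqref{eq:upper} to $\pm M$ and polarizing, we get $\av{\phi,U_n^\dagger MU_n\psi}\to\av{\phi,M\psi}$ for $\phi,\psi\in\mathcal K$, in particular for $\phi=M\psi$. After adding a constant we may assume $M\ge0$. The upper envelope of the symmetry $M^2$ is then $(m_0^+)^2$, and Eq.~\eqref{eq:upper} for $M^2$ gives $\limsup_n\|U_n^\dagger MU_n\psi\|^2\le\|M\psi\|^2$. Expanding the square of the norm, we conclude that $\|(U_n^\dagger MU_n-M)\psi\|\to0$. Therefore
\begin{equation}
\sup_t\|(\rme^{\rmi tH_n}M\rme^{-\rmi tH_n}-M)\psi\|\to0
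\qquad\text{for all }\psi\in\ker\omega_0(H).
\label{eq:kernel}
\end{equation}

This proves that (i) implies (ii). If $V$ is symmetric and $H$-bounded, then $H+\varepsilon V$ is self-adjoint for small $\varepsilon$, and its resolvent $(H-\rmi)^{-1}[1+\varepsilon V(H-\rmi)^{-1}]^{-1}$ converges in norm. So (ii) implies (iii). If $M$ is robust, every $V\in\Sch_p$ is harmless, so (iii) implies (iv) by Baire's theorem. The remaining implication is proved in the subsection on fragile symmetries.

\subsection{Wandering range. Upper bound}
We say that a bounded operator $B$ has \emph{reach} $\delta$ if $E(I)BE(I')=0$ whenever the Borel sets $I$ and $I'$ are at distance at least $\delta$. We first show that for such an operator
\begin{equation}
\|[M,B]\psi\|\le\sqrt3\,\|B\|\,\Omega_\psi(2\delta).
\label{eq:reach}
\end{equation}
Let $I_j=[j\delta,(j+1)\delta)$, $J_j=((j-1)\delta,(j+2)\delta)$, and $\psi_j=E(I_j)\psi$. Both $B\psi_j$ and $y_j=[M,B]\psi_j$ lie in $\Ran E(J_j)$. On this subspace $M$ differs from a constant by an operator of norm $\omega(J_j)/2$. Subtracting that constant from $M$ gives $\|y_j\|\le\omega(J_j)\|B\|\|\psi_j\|$. Within each residue class of $j$ modulo $3$ the vectors $y_j$ are orthogonal, so $\|\sum_jy_j\|^2\le3\sum_j\|y_j\|^2$. Finally, $\omega(J_j)\le\omega_{2\delta}(\lambda)$ for $\lambda\in I_j\cap\sigma$, which proves Eq.~\eqref{eq:reach}.

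Let $U=\rme^{-\rmi t(H+V)}$ with $\|V\|\le\varepsilon$, so that $\|(M_t^V-M)\psi\|=\|[M,U]\psi\|$. We approximate $U$ by operators of finite reach, as in Jackson's theorem of approximation theory. Since $U$ commutes with $\rme^{\rmi s(H+V)}$, Duhamel's formula gives, for every $t$,
\begin{equation}
\|\rme^{\rmi sH}U\rme^{-\rmi sH}-U\|
=\|[\rme^{\rmi sH}-\rme^{\rmi s(H+V)},U]\|\le2\varepsilon|s| .
\label{eq:lip}
\end{equation}
Put $g(x)=\sqrt{2/\delta}\cos(\pi x/\delta)$ for $|x|<\delta/2$ and $g(x)=0$ otherwise. Its unitary Fourier transform satisfies $\int|\hat g|^2\rmd s=1$ and $\int s^2|\hat g|^2\rmd s=\int|g'|^2\rmd x=\pi^2/\delta^2$, whence $\int|s||\hat g|^2\rmd s\le\pi/\delta$. Define, by weak integrals,
\begin{equation}
B_\delta=\int|\hat g(s)|^2\,\rme^{\rmi sH}U\rme^{-\rmi sH}\,\rmd s
=\int g(x-H)\,U\,g(x-H)\,\rmd x .
\end{equation}
The two expressions agree by Plancherel's theorem, because the Fourier transform of $x\mapsto g(x-H)\phi$ is $\hat g(s)\rme^{-\rmi sH}\phi$. The second expression shows that $B_\delta$ has reach $\delta$. The first, with Eq.~\eqref{eq:lip}, shows that
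\begin{equation}
\|B_\delta\|\le1,\qquad\|U-B_\delta\|\le2\pi\varepsilon/\delta .
\label{eq:jackson}
\end{equation}

If distinct points of $\sigma$ are at least $\eta$ apart, $B_\eta$ commutes with every bounded function $M$ of $H$. Then $\|[M,U]\|=\|[M,U-B_\eta]\|\le4\pi\|M\|\varepsilon/\eta$, which is Eq.~\eqref{eq:gapped}.

In general, put $\delta_k=2^{k-1}\varepsilon$ and write $U=B_{\delta_0}+\sum_{k\ge0}(B_{2\delta_k}-B_{\delta_k})$. By Eq.~\eqref{eq:jackson} the series converges in norm. Its $k$th term has reach $2\delta_k$ and norm at most $3\pi\varepsilon/\delta_k$. Equation~\eqref{eq:reach} yields
\begin{equation}
\|[M,U]\psi\|\le\sqrt3\,\Omega_\psi(\varepsilon)+3\sqrt3\,\pi\sum_{k\ge0}\frac{\varepsilon}{\delta_k}\,\Omega_\psi(4\delta_k)
\le24\sqrt3\,\pi\,\varepsilon\int_\varepsilon^\infty\frac{\Omega_\psi(\delta)}{\delta^2}\,\rmd\delta .
\end{equation}
In the last step we used that $\Omega_\psi$ is nondecreasing, so that $\Omega_\psi(a)\le2a\int_a^{2a}\Omega_\psi(\delta)\delta^{-2}\rmd\delta$ for $a=\varepsilon,2\varepsilon,4\varepsilon,\dots$. Since $24\sqrt3\,\pi<131$, the upper bound in (C) follows.

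The logarithmic comparison stated after (C) is obtained by splitting the integral at $\delta=2\|M\|\varepsilon/L$. Below this point use $\varepsilon\Omega_\psi(\delta)/\delta\le L$, and above it use $\Omega_\psi\le2\|M\|$.

\subsection{Wandering range. Lower bound}
Fix $\delta\ge\varepsilon$ and $1/4<\theta<1/2$, and partition the line into cells $I$ of length $4\delta$. In a cell with $E(I)\psi\ne0$, let $\phi=E(I)\psi/\|E(I)\psi\|$. One of the numbers $m^\pm(I)$ is at distance at least $\omega(I)/2$ from $\av M_\phi$. So there is a unit vector $\chi\in\Ran E(I)$ with $|\av M_\chi-\av M_\phi|\ge\theta\omega(I)$. Choose its phase so that $\av{\phi,\chi}$ is real. There is then a self-adjoint unitary $Q$ on $\Ran E(I)$ with $Q\phi=\chi$, namely the reflection along $\phi-\chi$, or the identity if $\chi=\phi$. Set $V=\varepsilon Q$ on each such cell and $V=0$ on the others, so that $\|V\|\le\varepsilon$.

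Each subspace $\Ran E(I)$ reduces $H$, $V$, and $M$. On it, the derivative of $M_t^V$ at $t=0$ is $C=\rmi[V,M]$, and
\begin{equation}
\|C\|\le\varepsilon\omega(I),\qquad
\|C\phi\|=\varepsilon\|(M-QMQ)\phi\|\ge\theta\varepsilon\omega(I).
\end{equation}
On the same subspace $H+V$ differs from a constant by an operator of norm at most $2\delta+\varepsilon\le3\delta$. The second derivative of $M_t^V$ is thus bounded there by $6\delta\varepsilon\omega(I)$, and Taylor's formula gives, for $t>0$,
\begin{equation}
\|(M_t^V-M)\phi\|\ge\varepsilon\omega(I)\,(\theta t-3\delta t^2).
\end{equation}
Take $t=1/(12\delta)$, add the orthogonal contributions of the cells, and let $\theta\uparrow1/2$. We obtain
\begin{equation}
w_\psi(\varepsilon)^2\ge\Bigl(\frac{\varepsilon}{48\delta}\Bigr)^2\sum_I\omega(I)^2\mu_\psi(I).
\end{equation}
Apply this to two partitions shifted by $2\delta$ with respect to each other. Every window $(\lambda-\delta,\lambda+\delta)$ lies in a cell of at least one of them, so the two sums add up to at least $\Omega_\psi(\delta)^2$. Since $48\sqrt2<68$, this completes the proof of (C).

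The integral in (C) cannot be replaced by a universal multiple of the supremum, even for matrices. For $M=|H|$ we have $\omega_\delta\le2\delta$, so such a bound would give $\|M_t^V-M\|\le c\|V\|$ with a universal $c$. Take $H+V=\rme^{\rmi rY}H\rme^{-\rmi rY}$ with $Y$ Hermitian and let $r\to0$. This gives $\|[M,Y-\rme^{\rmi tH}Y\rme^{-\rmi tH}]\|\le c\|[H,Y]\|$. Averaging over $t$ leads to $\|[|H|,Y]\|\le c\|[H,Y]\|$, and McIntosh showed that no constant independent of the dimension has this property~\cite{McIntosh}.

\subsection{Resonant perturbations}
Let $I_j$ be disjoint bounded open intervals of lengths $\ell_j$, either finitely many or all of the same length. Let $\psi\in\Ran E(\bigcup_jI_j)$ with $\|\psi\|\le1$, and let $\gamma>0$. We construct a time $T$ and a self-adjoint $R=\bigoplus_jR_j$, with $R_j$ acting in $\Ran E(I_j)$, such that
\begin{equation}
\mathop{\mathrm{rank}}R_j\le4,\qquad\|R_j\|\le\ell_j,\qquad
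\av{M_T^R}_\psi\ge\int m_0^+\,\rmd\mu_\psi-\gamma .
\label{eq:transport}
\end{equation}

Choose $T$ with $\pi/T\le(1-1/\sqrt2)\min_j\ell_j$, and put $\psi_j=E(I_j)\psi$. If $\psi_j=0$, let $R_j=0$. Otherwise pick $\chi_j\in\Ran E(I_j)$ with $\|\chi_j\|=\|\psi_j\|$ and $\av M_{\chi_j}\ge[m^+(I_j)-\gamma]\|\psi_j\|^2$. Working in $\Ran E(I_j)$, write $H=\lambda_j+A$, where $\lambda_j$ is the midpoint of $I_j$ and $\|A\|\le\ell_j/2$. Let $\Pi$ project onto the span of $\psi_j$ and $\chi_j$, and let $\Pi'=1-\Pi$. Some unitary on $\Ran\Pi$ maps $\psi_j$ to $\rme^{\rmi T\lambda_j}\chi_j$. Write it as $\rme^{-\rmi TG}$ with $G=G^\dagger=\Pi G\Pi$ and $\|G\|\le\pi/T$, and define
\begin{equation}
R_j=G+\Pi'A\Pi'-A=G-\Pi A-\Pi'A\Pi .
\end{equation}
The rank is at most four. The last two terms have orthogonal ranges, so $\|R_j\|\le\pi/T+\ell_j/\sqrt2\le\ell_j$. Since $H+R_j=\lambda_j+G+\Pi'A\Pi'$, the evolution up to time $T$ maps $\psi_j$ to $\chi_j$. Thus $\av{M_T^R}_\psi=\sum_j\av M_{\chi_j}$, and Eq.~\eqref{eq:open} gives Eq.~\eqref{eq:transport}.

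There are at most countably many eigenvalues, so some grid of spacing $\varepsilon$ avoids all of them. Its open cells carry the whole spectral measure and give $\|R\|\le\varepsilon$. This completes the proof of Eq.~\eqref{eq:darboux}.

\subsection{Fixed perturbations. Homological equation}
We now pass from perturbations whose shape depends on their size to a fixed $V$. In this subsection and the next we allow $1\le p\le\infty$.

For $V\in\Sch_p$ the map $s\mapsto V_s=\rme^{\rmi sH}V\rme^{-\rmi sH}$ is continuous in $\Sch_p$. Define the time average and the Zeno Hamiltonian~\cite{Zeno} by
\begin{equation}
\overline V_T=\frac1T\int_0^TV_s\,\rmd s,\qquad
\VZ=\sum_\lambda P_\lambda VP_\lambda ,
\end{equation}
where $P_\lambda=E(\{\lambda\})$ and the sum runs over the eigenvalues of $H$. Both maps are contractions of $\Sch_p$.

For $p>1$ we have $\|\overline V_T-\VZ\|_p\to0$ as $T\to\infty$. To see this, note that a compact self-adjoint operator commuting with $H$ has finite-dimensional invariant eigenspaces for its nonzero eigenvalues, so it is supported in the pure point subspace of $H$. Hence $V\mapsto\VZ$ is the orthogonal projection of $\Sch_2$ onto the fixed points of $V\mapsto V_s$, and the case $p=2$ is the mean ergodic theorem. For $V$ of finite rank the other cases follow from monotonicity of the norms if $p>2$, and from interpolation with the bounded trace norm if $1<p<2$. Finite-rank operators are dense, which proves the claim. In particular, $\overline V_T\to\VZ$ in operator norm for every compact $V$.

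To include $p=1$, we work in the closed subspace
\begin{equation}
X_p=\{V\in\Sch_p:\|\overline V_T-\VZ\|_p\to0\},
\end{equation}
which equals $\Sch_p$ for $p>1$. For any $A\in\Sch_p$ it contains $A_{\mathrm Z}$. It also contains $A-A_s$, whose Zeno part vanishes and whose average over $[0,T]$ has norm at most $2|s|\|A\|_p/T$. Consequently
\begin{equation}
A^{(T)}:=A-\overline A_T+A_{\mathrm Z}\in X_p,\qquad
\|A^{(T)}\|_p\le3\|A\|_p,\qquad
\lim_{T\to\infty}\|A^{(T)}-A\|=0 .
\label{eq:correction}
\end{equation}

Put $u_M(V,\psi)=\limsup_{\varepsilon\to0}\sup_t\av{M_t^{\varepsilon V}}_\psi$. The key statement is the following. \emph{There is a meager set $\mathcal N_M\subset X_p$ such that, for every $V\in X_p\setminus\mathcal N_M$ and every state $\psi$,}
\begin{equation}
\limsup_n\,\bigl\langle M_{t_n}^{\varepsilon_n\VZ+R_n}\bigr\rangle_\psi\le u_M(V,\psi)
\label{eq:key}
\end{equation}
\emph{whenever $t_n\in\mathbb R$, $0\ne\varepsilon_n\to0$, and $R_n\in\Sch_p$ with $\|R_n\|_p/|\varepsilon_n|\to0$.} In other words, a generic $V$ produces every excursion that its Zeno part can produce with the help of corrections of order $o(\varepsilon)$.

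To prove it, fix a countable dense set of states. For $\psi$ in this set, $a\in\mathbb Q$, and $k\in\mathbb N$, let
\begin{equation}
\mathcal F(\psi,a,k)=\bigl\{V\in X_p:\av{M_t^{\varepsilon V}}_\psi\le a\ \text{ for all $t$ and all }0<|\varepsilon|\le1/k\bigr\}.
\end{equation}
At fixed $t$ and $\varepsilon$ the expectation is continuous in $V$ for the operator norm, so these sets are closed. Their boundaries in $X_p$ are nowhere dense, and we let $\mathcal N_M$ be the union of these boundaries. Both sides of Eq.~\eqref{eq:key} are $2\|M\|$-Lipschitz in the state, so it suffices to treat $\psi$ in the countable set.

Let $V\notin\mathcal N_M$ and let $a>u_M(V,\psi)$ be rational. Then $V$ belongs to some $\mathcal F(\psi,a,k)$ and is not on its boundary. This set therefore contains a ball of $X_p$ around $V$, say of radius $3\gamma$. If $A\in\Sch_p$ and $\|A\|_p<\gamma$, it contains $V+A^{(T)}$ for all $T$. Letting $T\to\infty$ at fixed $t$ and $\varepsilon$, we obtain from Eq.~\eqref{eq:correction}
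\begin{equation}
\av{M_t^{\varepsilon(V+A)}}_\psi\le a
\qquad\text{for all $t$, all }0<|\varepsilon|\le1/k,\text{ and all $A\in\Sch_p$ with }\|A\|_p<\gamma .
\label{eq:ball}
\end{equation}

Next we perform one approximate KAM step. Fix $T$ with $\|\overline V_T-\VZ\|_p<\gamma$ and put $K=\int_0^T(1-s/T)V_s\,\rmd s$. The function $s\mapsto\rme^{\rmi sH}K\rme^{-\rmi sH}$ is norm differentiable, with derivative $\overline V_T-V$ at $s=0$. Hence $K$ preserves the domain of $H$ and solves there the homological equation
\begin{equation}
\rmi[K,H]=V-\overline V_T .
\end{equation}
Thus $K$ is bounded in the graph norm of $H$. The unitaries $\rme^{\rmi rK}$ preserve the domain, and $\rme^{\rmi rK}H\rme^{-\rmi rK}$ can be differentiated on it. With $W_n=\rme^{\rmi\varepsilon_nK}$ we find
\begin{gather}
W_n(H+\varepsilon_n\VZ+R_n)W_n^\dagger=H+\varepsilon_n(V+A_n),
\label{eq:conj}\\
A_n=\int_0^1\rme^{\rmi r\varepsilon_nK}(V-\overline V_T)\rme^{-\rmi r\varepsilon_nK}\,\rmd r
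+W_n\Bigl(\VZ+\frac{R_n}{\varepsilon_n}\Bigr)W_n^\dagger-V .
\end{gather}
As $n\to\infty$, $A_n$ tends to $\VZ-\overline V_T$ in $\Sch_p$, so Eq.~\eqref{eq:ball} applies to $A_n$ and $\varepsilon_n$ for large $n$. By Eq.~\eqref{eq:conj}, the propagators of $H+\varepsilon_n\VZ+R_n$ and $H+\varepsilon_n(V+A_n)$ differ by at most $2\|W_n-1\|$ at all times. This is the isospectrality argument of Ref.~\cite{KAM}. The left-hand side of Eq.~\eqref{eq:key} is therefore at most $a$, and letting $a\downarrow u_M(V,\psi)$ proves the statement.

\subsection{Fragile symmetries}
\subsubsection{Continuous spectrum}
Let $V\in X_p\setminus\mathcal N_M$ and let $\psi$ be a state for which $\mu_\psi$ has no atoms. If $p=1$, assume also that $\mu_\psi$ is singular. We show that
\begin{equation}
u_M(V,\psi)=\int m_0^+\,\rmd\mu_\psi .
\label{eq:cont}
\end{equation}
For $p>1$ this is Eq.~\eqref{eq:generic}, and it completes the proof of (B). By Eq.~\eqref{eq:upper} only the inequality $\ge$ is needed.

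Let $\Lambda_n$ be finite sets increasing to the set of all eigenvalues, and put $Z_n=E(\Lambda_n)\VZ$. Then $\|\VZ-Z_n\|_p\to0$, because $\VZ\in\Sch_p$ is supported in the pure point subspace. Choose finitely many disjoint bounded open intervals $I_j$, depending on $n$ and disjoint from $\Lambda_n$, such that
\begin{equation}
\mu_\psi\Bigl(\bigcup_jI_j\Bigr)>1-\frac1n,\qquad
\Bigl(\sum_j\ell_j^p\Bigr)^{1/p}\le\frac1{n^2},
\end{equation}
where the second expression means $\max_j\ell_j$ if $p=\infty$. For $p>1$, take an interval of sufficiently large length $D$ and cut it at $\Lambda_n$ and at a grid of spacing $\ell$. The cuts carry no weight, and the second expression is at most $D^{1/p}\ell^{1-1/p}$, which tends to zero with $\ell$. For $p=1$, take an open set of length at most $n^{-2}$ that carries $\mu_\psi$, remove $\Lambda_n$, and keep sufficiently many components.

Apply Eq.~\eqref{eq:transport} to $\psi_n=E(\bigcup_jI_j)\psi$ with $\gamma=1/n$. It provides a time $t_n$ and an operator $R$ with $\|R\|_p\le4/n^2$. Put
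\begin{equation}
\varepsilon_n=1/n,\qquad R_n=R-\varepsilon_n(\VZ-Z_n).
\end{equation}
Then $\|R_n\|_p/\varepsilon_n\to0$ and $H+\varepsilon_n\VZ+R_n=H+R+\varepsilon_nZ_n$. The subspace $\Ran E(\bigcup_jI_j)$ reduces $H+R$, and $Z_n$ vanishes on it. So $\psi_n$ evolves as it does under $H+R$. Since $\psi_n\to\psi$, Eqs.~\eqref{eq:transport} and~\eqref{eq:key} prove Eq.~\eqref{eq:cont}.

\subsubsection{Eigenvalues}
Suppose that $\lambda$ is an eigenvalue with $\omega_0(\lambda)>0$, and write $P=P_\lambda$. We show that the harmless perturbations are meager in $X_p$. Let $V\in X_p$ be harmless and outside $\mathcal N_M\cup\mathcal N_{-M}$. Then $u_{\pm M}(V,\psi)=\pm\av M_\psi$ for every state. It is enough to show that all such $V$ lie in one proper closed subspace of $X_p$.

Assume first that $MP$ is not a multiple of $P$. Use Eq.~\eqref{eq:key} for $\pm M$ with $R_n=0$ and $t_n=s/\varepsilon_n$. As $M$ and $\VZ$ commute with $H$, it gives $\rme^{\rmi s\VZ}M\rme^{-\rmi s\VZ}=M$ for all $s$. Hence $[M,PVP]=0$. This condition defines a proper closed subspace, since $X_p$ contains every rank-one projection onto a vector in $\Ran P$.

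Assume next that $MP=mP$. We claim that $PVP=0$, which again defines a proper closed subspace. Otherwise compactness provides a state $\psi\in\Ran P$ with $\VZ\psi=v\psi$ and $v\ne0$. The idea is to use the level shift $\varepsilon v$ to tune $\psi$ into resonance with nearby states on which $M$ has a different value.

Since $m_0^-(\lambda)\le m\le m_0^+(\lambda)$ and $\omega_0(\lambda)>0$, we may change the sign of $M$ if necessary and fix $m'$ with $m<m'<m_0^+(\lambda)$. If $m_0^+\le m'$ held throughout a punctured neighborhood of $\lambda$ in $\sigma$, then Eq.~\eqref{eq:sandwich} and $MP=mP$ would give $m_0^+(\lambda)\le m'$. So there are $\lambda_n\in\sigma\setminus\{\lambda\}$ with $\lambda_n\to\lambda$ and $m_0^+(\lambda_n)>m'$. Choose states $\chi_n$ with $\av M_{\chi_n}>m'$ in the spectral subspace of the open interval with center $\lambda_n$ and radius $|\lambda_n-\lambda|/n$. These intervals exclude $\lambda$ and shrink toward it, so $\chi_n\perp\psi$ and $\chi_n\to0$ weakly. By compactness, $\|\VZ\chi_n\|\to0$.

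Put $\varepsilon_n=(\lambda_n-\lambda)/v$ and $H_n=H+\varepsilon_n\VZ$. Then
\begin{equation}
H_n\psi=\lambda_n\psi,\qquad
\|(H_n-\lambda_n)\chi_n\|\le r_n|\varepsilon_n|,\qquad
r_n:=\frac{|v|}{n}+\|\VZ\chi_n\|\to0 .
\end{equation}
Take $b_n=\sqrt{r_n}\,|\varepsilon_n|$, $R_n=b_n(\ket\psi\bra{\chi_n}+\ket{\chi_n}\bra\psi)$, and $t_n=\pi/(2b_n)$. Note that $\|R_n\|_p/|\varepsilon_n|\le2\sqrt{r_n}\to0$. The curve
\begin{equation}
y(t)=\rme^{-\rmi t\lambda_n}\bigl[\cos(b_nt)\,\psi-\rmi\sin(b_nt)\,\chi_n\bigr]
\end{equation}
satisfies $\|\rmi\dot y-(H_n+R_n)y\|\le r_n|\varepsilon_n|$. By Duhamel's formula, $\rme^{-\rmi t_n(H_n+R_n)}\psi$ is within $\pi\sqrt{r_n}/2$ of $y(t_n)$, which is $\chi_n$ up to a phase. Equation~\eqref{eq:key} now gives $u_M(V,\psi)\ge m'>\av M_\psi$. This contradiction proves the claim.

\subsubsection{Completion of the classification}
Suppose that (i) fails, so that $B=\{\lambda\in\sigma:\omega_0(\lambda)>0\}$ has $E(B)\ne0$. If $p=1$, suppose that $B$ has nonzero weight for the singular part of $E$. If $B$ contains an eigenvalue, we have just shown that the harmless perturbations are meager in $X_p$.

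Otherwise choose a state $\psi\in\Ran E(B)$, in the singular subspace if $p=1$. Then $\mu_\psi$ has no atoms. For $V\in X_p$ outside $\mathcal N_M\cup\mathcal N_{-M}$, Eq.~\eqref{eq:cont} gives
\begin{equation}
u_M(V,\psi)+u_{-M}(V,\psi)=\int\omega_0\,\rmd\mu_\psi>0,
\end{equation}
whereas the left-hand side vanishes for a harmless $V$. The harmless perturbations are again meager.

For $p>1$ this shows that (iv) implies (i), and completes the proof of (A). For $p=1$, Baire's theorem in the Banach space $X_1$ provides a trace-class $V$ that is not harmless. This is the necessity in (D).

\subsection{Robustness against trace-class perturbations}
For the sufficiency in (D) we use the quantitative Kato--Rosenblum theorem~\cite[Sec.~XI.3, Theorem~XI.7 and its corollary]{RS3}. It states that for $V\in\Sch_1$ the wave operator $\Gamma=\lim_{t\to\infty}\rme^{\rmi t(H+V)}\rme^{-\rmi tH}$ exists strongly on the absolutely continuous subspace $\mathcal H_{\mathrm{ac}}$ of $H$, intertwines the two evolutions, and obeys
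\begin{equation}
\|(\Gamma-1)\phi\|^2\le c\,\|V\|_1\,\|\rmd\mu_\phi/\rmd\lambda\|_\infty
\end{equation}
for every $\phi\in\mathcal H_{\mathrm{ac}}$ with bounded spectral density, where $c$ is a universal constant.

Write $U=\rme^{-\rmi t(H+V)}$ and $U_0=\rme^{-\rmi tH}$. Then $(U-U_0)\phi=U(1-\Gamma)\phi+(\Gamma-1)U_0\phi$, and $U_0\phi$ has the same spectral density as $\phi$. Hence $\sup_t\|(U-U_0)\phi\|\to0$ as $\|V\|_1\to0$. By density this holds for all $\phi\in\mathcal H_{\mathrm{ac}}$. Every symmetry preserves $\mathcal H_{\mathrm{ac}}$ and commutes with $U_0$, so for $\psi\in\mathcal H_{\mathrm{ac}}$
\begin{equation}
\|[M,U]\psi\|\le\|M\|\,\|(U-U_0)\psi\|+\|(U-U_0)M\psi\|\to0
\end{equation}
uniformly in time. Under the condition in (D), the singular subspace lies in $\ker\omega_0(H)$, where Eq.~\eqref{eq:kernel} applies. Adding the two components of a general state completes the proof of (D).

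\subsection{Bicommutant. Robustness in norm}
It remains to derive the two consequences stated after (A).

If the eigenvectors of the isolated eigenvalues are complete, $E$-almost every point of $\sigma$ is isolated, and every bounded Borel function is Riemann integrable. If they are not complete, there is a nonisolated eigenvalue $\lambda$ or a state $\psi$ whose energy distribution has no atoms. In the first case $M=P_\lambda$ has $\omega_0(\lambda)=1$ and is fragile. In the second, cover a countable dense subset of the support of $\mu_\psi$ by an open set $A$ with $\mu_\psi(A)<1/2$, and let $M=E(A)$. Then $m_0^+=1$ on the support, while $\av M_\psi<1/2$. By Eq.~\eqref{eq:sandwich} we have $\omega_0(H)\ne0$, so this element of $\{H\}''$ is fragile.

We turn to the operator norm. If $M=f(H)$ with $f$ bounded and uniformly continuous on $\sigma$, then $\sup_\lambda\omega_\delta(\lambda)\to0$ as $\delta\downarrow0$. The upper bound in (C) then tends to zero uniformly in $\psi$. This direction also follows from Ref.~\cite{AP}.

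Conversely, suppose that $\sup_t\|M_t^{\varepsilon V}-M\|\to0$ for every bounded $V$. By (A) we have $M=f(H)$ with $f=m_0^+$, and $\omega_0$ vanishes at every eigenvalue. By Eq.~\eqref{eq:modulus} it suffices to show that $\sup_\lambda\omega_\delta(\lambda)\to0$. If this fails, there are $c>0$ and $\lambda_k\in\sigma$ with $\omega_{1/k}(\lambda_k)>2c$.

We can then find disjoint Borel sets $J_k$ with diameters tending to zero and $\omega(J_k)>c$. If the $\lambda_k$ are unbounded, take a subsequence of their windows. Otherwise they have a subsequence converging to a point $\lambda$ with $\omega_0(\lambda)\ge2c$, which cannot be an eigenvalue. In that case take $J_k=\{x:\delta_{k+1}<|x-\lambda|<\delta_k\}$ with $\delta_k$ decreasing to zero sufficiently fast.

Choose orthonormal $\phi_k,\chi_k\in\Ran E(J_k)$ with $\av M_{\chi_k}-\av M_{\phi_k}>c$, and put
\begin{equation}
V=\sum_k\bigl(\ket{\phi_k}\bra{\chi_k}+\ket{\chi_k}\bra{\phi_k}\bigr),\qquad\|V\|=1 .
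\end{equation}
Fix $\varepsilon>0$ and $t=\pi/(2\varepsilon)$. By Duhamel's formula, $\rme^{-\rmi t(H+\varepsilon V)}\phi_k$ equals $\chi_k$ up to a phase and an error of at most $t$ times the diameter of $J_k$. Letting $k\to\infty$ gives $\|M_t^{\varepsilon V}-M\|\ge c$ for every $\varepsilon>0$, which contradicts the assumption.

\twocolumngrid
\begin{thebibliography}{99}

\bibitem{Arnold}
V.~I. Arnold, V.~V. Kozlov, and A.~I. Neishtadt, \textit{Mathematical Aspects of Classical and Celestial Mechanics}, 3rd ed. (Springer, Berlin, 2006).

\bibitem{KAM}
D. Burgarth, P. Facchi, H. Nakazato, S. Pascazio, and K. Yuasa, Kolmogorov-Arnold-Moser Stability for Conserved Quantities in Finite-Dimensional Quantum Systems, Phys. Rev. Lett. \textbf{126}, 150401 (2021); arXiv:2011.04707.

\bibitem{FLV}
P. Facchi, M. Ligab\`o, and V. Viesti, Robustness of Quantum Symmetries against Perturbations, arXiv:2411.18529.

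\bibitem{Wandering}
D. Burgarth, P. Facchi, M. Ligab\`o, V. Viesti, and K. Yuasa, Wandering Range of Robust Quantum Symmetries, arXiv:2604.13894.

\bibitem{Szabo}
Z. Szab\'o, S. Gehr, P. Facchi, K. Yuasa, D. Burgarth, and D. Lonigro, Robust Quantification of Spectral Transitions in Perturbed Quantum Systems, arXiv:2505.19904.

\bibitem{Eternal}
D. Burgarth, P. Facchi, H. Nakazato, S. Pascazio, and K. Yuasa, Eternal Adiabaticity, arXiv:2011.04713.

\bibitem{Bade}
W.~G. Bade, Weak and Strong Limits of Spectral Operators, Pacific J. Math. \textbf{4}, 393 (1954).

\bibitem{Kato}
T. Kato, \textit{Perturbation Theory for Linear Operators}, 2nd ed. (Springer, Berlin, 1976), Chap.~X.

\bibitem{Kuroda}
S.~T. Kuroda, On a Theorem of Weyl--von Neumann, Proc. Japan Acad. \textbf{34}, 11 (1958).

\bibitem{CareyPincus}
R.~W. Carey and J.~D. Pincus, Unitary Equivalence Modulo the Trace Class for Self-Adjoint Operators, Amer. J. Math. \textbf{98}, 481 (1976).

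\bibitem{Simon}
B. Simon, Operators with Singular Continuous Spectrum: I. General Operators, Ann. of Math. \textbf{141}, 131 (1995).

\bibitem{AvronElgart}
J.~E. Avron and A. Elgart, Adiabatic Theorem without a Gap Condition, Commun. Math. Phys. \textbf{203}, 445 (1999).

\bibitem{Sendov}
B. Sendov and V.~A. Popov, \textit{The Averaged Moduli of Smoothness} (Wiley, Chichester, 1988).

\bibitem{AP}
A.~B. Aleksandrov and V.~V. Peller, Operator H\"older--Zygmund Functions, Adv. Math. \textbf{224}, 910 (2010); Estimates of Operator Moduli of Continuity, J. Funct. Anal. \textbf{261}, 2741 (2011).

\bibitem{KunzSouillard}
H. Kunz and B. Souillard, Sur le Spectre des Op\'erateurs aux Diff\'erences Finies Al\'eatoires, Commun. Math. Phys. \textbf{78}, 201 (1980).

\bibitem{dRMS}
R. del Rio, N. Makarov, and B. Simon, Operators with Singular Continuous Spectrum: II. Rank One Operators, Commun. Math. Phys. \textbf{165}, 59 (1994).

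\bibitem{ElgartSchenker}
A. Elgart and J.~H. Schenker, A Strong Operator Topology Adiabatic Theorem, Rev. Math. Phys. \textbf{14}, 569 (2002).

\bibitem{RS1}
M. Reed and B. Simon, \textit{Methods of Modern Mathematical Physics I: Functional Analysis}, rev. ed. (Academic Press, New York, 1980).

\bibitem{McIntosh}
A. McIntosh, Counterexample to a Question on Commutators, Proc. Amer. Math. Soc. \textbf{29}, 337 (1971).

\bibitem{Zeno}
P. Facchi and S. Pascazio, Quantum Zeno Subspaces, Phys. Rev. Lett. \textbf{89}, 080401 (2002).

\bibitem{RS3}
M. Reed and B. Simon, \textit{Methods of Modern Mathematical Physics III: Scattering Theory} (Academic Press, New York, 1979).

\end{thebibliography}
\end{document}
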